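\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\bk}{\bm{k}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\ext}{ext}

\title{A short proof of exactness for the Erd\H{o}s--Rothschild problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $\bk=(k_1,\dots,k_s)$. The Erd\H{o}s--Rothschild problem asks which $n$-vertex graphs have the most edge colourings with colours $1,\dots,s$ in which no colour $c$ contains a clique of order $k_c$. We give short, self-contained proofs of two theorems of Pikhurko and Staden for large $n$.
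\begin{itemize}
\item[(i)] If $\bk$ has the strong extension property, then every extremal graph is complete multipartite, and all but an exponentially small proportion of its colourings follow an optimal colour pattern on every edge.
\item[(ii)] If triangles are forbidden in six or in seven colours, then the Tur\'an graph $T_8(n)$ is the only extremal graph.
\end{itemize}
The proof of (i) rests on elementary properties of entropy and uses no regularity lemma, containers or stability theorem. The proof of (ii) needs no computer.
\end{abstract}

\section{Introduction}

Fix $s\ge2$ and a sequence $\bk=(k_1,\dots,k_s)$ of integers, each at least $3$. A colouring $\chi:E(G)\to[s]$ of a graph $G$ is \emph{valid} if there is no $c\in[s]$ for which $G$ has a copy of $K_{k_c}$ coloured entirely with $c$. Let $F(G)$ count the valid colourings of $G$, and let $F(n)$ be the largest value of $F(G)$ among graphs of order $n$. Graphs attaining this value are \emph{extremal}. We abbreviate the constant sequence of length $s$ to $(k;s)$. Logarithms are binary.

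The study of $F(n)$ goes back to Erd\H{o}s and Rothschild~\cite{E}. For large $n$, the extremal graphs were found by Yuster~\cite{Y} for $(3;2)$, by Alon, Balogh, Keevash and Sudakov~\cite{ABKS} for $(k;2)$ and $(k;3)$, by Pikhurko and Yilma~\cite{PY} for $(3;4)$ and $(4;4)$, and by Botler et al.~\cite{B+} for $(3;6)$. For general $\bk$, Pikhurko, Staden and Yilma~\cite{PSY} expressed the leading term of $\log F(n)$ through a finite optimisation problem, which we now recall.

A \emph{pattern} on $[r]$ is a map $\phi:\binom{[r]}2\to2^{[s]}$ such that the graph $\phi^{-1}(c):=\{ij:c\in\phi(ij)\}$ is $K_{k_c}$-free for each $c\in[s]$. By convention, $\phi(ii):=\emptyset$. A \emph{weighting} is a vector $\ba\in[0,1]^r$ whose entries sum to $1$. For $L\subseteq[s]$ put $w(L):=\log\max\{|L|,1\}$, and define
\[
q_i(\phi,\ba):=\sum_{j\in[r]}\alpha_j\,w(\phi(ij)),\qquad
q(\phi,\ba):=\sum_{i\in[r]}\alpha_i\,q_i(\phi,\ba).
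\]

\noindent\textbf{Problem $Q^*$.} \emph{Find the maximum $Q$ of $q(\phi,\ba)$ over all \emph{feasible} triples $(r,\phi,\ba)$, meaning those in which every $\alpha_i$ is positive and $|\phi(ij)|\ge2$ for all $i\ne j$.}

\medskip
Ramsey's theorem bounds $r$, and vertices of weight zero can be deleted, so the maximum exists by compactness. Let $\opt^*(\bk)$ be the set of feasible triples attaining it, and let
\[
\pat(r,\ba):=\{\phi:(r,\phi,\ba)\in\opt^*(\bk)\}.
\]

\begin{definition}[\cite{PS1}]
An \emph{extension} of a pattern $\phi$ on $[r]$ is a pattern $\psi$ on $[r+1]$ that agrees with $\phi$ on $[r]$. Put
\[
\ext(\psi,\ba):=\sum_{i\in[r]}\alpha_i\,w(\psi(\{i,r+1\})).
\]
The vertex $r+1$ is a \emph{strong clone} of $j\in[r]$ if $\psi(\{i,r+1\})=\phi(ij)$ for all $i\in[r]$, including $i=j$. The sequence $\bk$ has the \emph{strong extension property} if, whenever $(r,\phi,\ba)\in\opt^*(\bk)$ and $\psi$ is an extension of $\phi$ with $\ext(\psi,\ba)=Q$, the vertex $r+1$ is a strong clone of some $j\in[r]$.
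\end{definition}

\subsection{A general exact result}

Write $K(X_1,\dots,X_r)$ for the complete multipartite graph with non-empty parts $X_1,\dots,X_r$. Given a pattern $\phi$ on $[r]$, a colouring of this graph is \emph{$\phi$-perfect} if every edge between $X_i$ and $X_j$ has its colour in $\phi(ij)$. Perfect colourings are valid. Our purpose is to give a short proof of the main theorem of Pikhurko and Staden~\cite[Theorem~1.6]{PS2}.

\begin{theorem}\label{main}
Suppose that $\bk$ has the strong extension property. For every $\eps>0$ there are $\delta>0$ and $n_0$ such that, for every extremal graph $G$ of order $n\ge n_0$, there are $r$ and $\ba$ with $\pat(r,\ba)\ne\emptyset$ satisfying the following.
\begin{itemize}
\item[(i)] $G=K(X_1,\dots,X_r)$, where $\sum_{i\in[r]}\bigl||X_i|/n-\alpha_i\bigr|<\eps$.
\item[(ii)] At least $(1-2^{-\delta n})F(G)$ valid colourings of $G$ are $\phi$-perfect for some $\phi\in\pat(r,\ba)$.
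\end{itemize}
\end{theorem}

This is slightly stronger than the original statement, in which the weighting in (ii) may move by $\eps$ from one colouring to another.

The proof in~\cite{PS2} starts from the stability theorem of~\cite{PS1}, which is proved with the regularity lemma. It then sharpens stability for complete multipartite graphs by passing through three increasingly restrictive classes of colourings. Gupta, Pehova, Powierski and Staden~\cite{GPPS} obtained an analogue for other forbidden colourings of cliques, under an additional hypothesis and again through stability.

We argue directly. Suppose that a $2^{-o(n)}$ proportion of the valid colourings are not perfect. The failure is visible on a bounded set $Z$ of vertices, so we may fix $Z$ and its colouring. Since $F(n)$ is log-convex, the edges at $Z$ still carry entropy at least $(|Z|Q-o(1))n$. Conditioning on the edges at a few other vertices produces near-independence, and in the limit we obtain an optimal pattern with an extension of value $Q$ for each vertex of $Z$. The strong extension property then forces $Z$ to be perfectly coloured after all.

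The conditioning device is that of Kozma, Meyerovitch, Peled and Samotij~\cite{KMPS}, who used it to estimate the volume of the metric polytope. What we add is its use with the fixed set $Z$ and with log-convexity, which turns an estimate for the leading term into an exact result.

\subsection{The triangle problem}

As an application, we reprove the second main result of~\cite{PS2}, whose case $s=6$ is due to Botler et al.~\cite{B+}. Here $T_8(n)$ is the complete $8$-partite graph of order $n$ with parts as equal as possible.

\begin{theorem}\label{triangle}
Let $\bk=(3;6)$ or $\bk=(3;7)$. If $n$ is large, then $T_8(n)$ is the only extremal graph of order $n$.
\end{theorem}

Two ideas are taken from~\cite{PS2}: to bound the density of the union of two colour graphs, and to describe the optimal patterns by Hadamard matrices. One linear inequality (Lemma~\ref{union}) and the orthogonality of columns replace the sequence of linear programs and the computer checks used there.

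\subsection{Organisation of the paper}

Section~\ref{exactsec} contains the whole proof of Theorem~\ref{main}. Theorem~\ref{triangle} is deduced in Section~\ref{trianglesec}, and Section~\ref{remarks} closes with some remarks.

\section{A general exact result}\label{exactsec}

\subsection{Tools}

We use the following standard properties of the Shannon entropy $H$, together with the chain rule. The entropy of a variable is at most the logarithm of its number of values, with equality when it is uniform. Conditioning on more information does not increase entropy. We have $H(\xi_1,\dots,\xi_\ell)\le\sum_iH(\xi_i)$, with equality exactly when the $\xi_i$ are independent. Finally, Shearer's inequality~\cite{CGFS} states that if each coordinate of a random vector $\xi$ belongs to exactly $d$ of the sets $A_1,\dots,A_\ell$, then $dH(\xi)\le\sum_iH(\xi|_{A_i})$.

The facts in our first lemma are essentially in~\cite{PSY,PS1}. They follow by shifting weights in the manner of Motzkin and Straus~\cite{MS}.

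\begin{lemma}\label{weights}
Let $\phi$ be any pattern on $[r]$ and let $\ba$ be any weighting.
\begin{itemize}
\item[(i)] We have $q(\phi,\ba)\le Q$.
\item[(ii)] If $q(\phi,\ba)=Q$, then $q_i(\phi,\ba)\le Q$ for all $i$, with equality when $\alpha_i>0$. Moreover, $\ext(\psi,\ba)\le Q$ for every extension $\psi$ of $\phi$.
\item[(iii)] Suppose that $\bk$ has the strong extension property. If $q(\phi,\ba)=Q$, every $\alpha_i$ is positive and $\phi(ij)\ne\emptyset$ for all $i\ne j$, then $\phi\in\pat(r,\ba)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that distinct $i,j$ have positive weight and $|\phi(ij)|\le1$. Moving weight between $i$ and $j$ changes neither $q_i$ nor $q_j$, and $q$ is an affine function of the amount moved. So one of the two vertices can pass all its weight to the other without decreasing $q$. Call this a \emph{merge}. After merging for as long as possible, the vertices of positive weight form a feasible triple. This proves (i).

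For (ii), multiply all weights by $1-t$ and add $t$ to the weight of $i$. By (i), we have $(1-t)^2Q+2t(1-t)q_i\le Q$, and letting $t\to0^+$ gives $q_i\le Q$. The assertion about equality follows from $\sum_i\alpha_iq_i=Q$. For the last assertion, apply this to $\psi$, giving $r+1$ weight zero.

For (iii), merge as above, so that $q$ remains equal to $Q$. Suppose that at least one merge occurs, and let $i$ be the vertex that loses its weight in the last one. By (ii), we have $q_i=Q$ just before this merge, and hence also after it. Thus $i$ gives an extension of value $Q$ of the final triple, which lies in $\opt^*(\bk)$. But $i$ is not a strong clone, since $\phi(ij)\ne\emptyset$ for all $j\ne i$. So no merge is possible, which means that $(r,\phi,\ba)$ is feasible.
\end{proof}

\subsection{Symmetrisation and growth}

Two vertices are \emph{twins} if they have the same neighbourhood. Zykov's symmetrisation~\cite{Z} was adapted to counting colourings in~\cite{BHS,PSY}. The next statement appears in~\cite{PS2} with a longer proof.

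\begin{lemma}\label{singleton}
If some extremal graph $G$ of order $n$ is not complete multipartite, then some extremal graph of order $n$ is complete multipartite and has a part of size one.
\end{lemma}

\begin{proof}
Let $x,x'$ be non-adjacent vertices of an extremal graph. For each valid colouring $\sigma$ of the graph without $x$ and $x'$, let $a_\sigma$ and $b_\sigma$ count the valid ways to add $x$ and to add $x'$, respectively. No clique contains both vertices, so $F(n)=\sum a_\sigma b_\sigma$. Replacing one of them by a twin of the other gives graphs with $\sum a_\sigma^2$ and $\sum b_\sigma^2$ valid colourings. These two numbers add up to at least $2F(n)$, so both equal $F(n)$. Thus \emph{replacing a vertex by a twin of a non-neighbour preserves extremality}.

As $G$ is not complete multipartite, it has an edge $uv$ and a third vertex $y$ adjacent to neither end. Take each non-neighbour $x\notin\{u,y\}$ of $u$ in turn, and replace it by a twin of $u$, then by a twin of $y$, and then by a twin of $v$. Each step copies a current non-neighbour of $x$. Finally, replace $y$ by a twin of $v$. Now $u$ is adjacent to all other vertices.

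Next choose a vertex and replace all its non-neighbours by twins of it. This creates an independent set joined to all the remaining vertices. Repeat among the remaining vertices until none is left. The result is a complete multipartite extremal graph in which $\{u\}$ is a part.
\end{proof}

Put $f(n):=\log F(n)$. In the next proof, the use of Shearer's inequality follows~\cite{ABKS}, and a related Cauchy--Schwarz argument with twins occurs in~\cite{PS2}.

\begin{lemma}\label{growth}
We have $f(n)\ge(Q-o(1))n^2/2$ and $f(n)-f(n-1)\ge(Q-o(1))n$.
\end{lemma}

\begin{proof}
For the first bound, take $(r,\phi,\ba)\in\opt^*(\bk)$ and count the $\phi$-perfect colourings of a complete $r$-partite graph with parts of size $\alpha_in+O(1)$.

Now let $G$ be extremal of order $n$. Each edge lies in $n-2$ of the graphs $G-v$, so Shearer's inequality for a uniformly random valid colouring gives $(n-2)f(n)\le nf(n-1)$. Hence $f(n)/\binom n2$ is non-increasing and has a limit $\lambda\ge Q$.

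Fix a vertex $v$, and let $a_\sigma$ count the valid extensions to $G$ of a valid colouring $\sigma$ of $G-v$. Adding a twin of $v$ to $G$ gives a graph with $\sum a_\sigma^2$ valid colourings, so
\[
F(n)^2=\Bigl(\sum a_\sigma\Bigr)^2\le F(G-v)\sum a_\sigma^2\le F(n-1)F(n+1).
\]
Thus $f$ is convex. For fixed $\theta\in(0,1)$ and $n':=\lfloor\theta n\rfloor$, it follows that
\[
f(n)-f(n-1)\ge\frac{f(n)-f(n')}{n-n'}=\Bigl(\frac{1+\theta}2\,\lambda+o(1)\Bigr)n.
\]
Since $\theta$ can be taken arbitrarily close to $1$, the second bound follows.
\end{proof}

\subsection{Product families of colourings}\label{productsec}

A \emph{convergent sequence} consists of extremal graphs $G=K(X_1,\dots,X_m)$, one for each order $n$ in an infinite set, such that $m$ is fixed and each $|X_i|/n$ has a limit $\alpha_i$. We number the parts so that $\alpha_i>0$ exactly when $i\le r$, and regard $\ba$ as a weighting of $[r]$. Extremal graphs have valid colourings, so their clique numbers are bounded by Ramsey's theorem. Hence any sequence of complete multipartite extremal graphs with $n\to\infty$ has a convergent subsequence.

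Fix a convergent sequence. In each $G$, let $Z$ be a set of vertices and $\zeta$ a colouring of $G[Z]$. Assume that, after labelling $Z$, neither the sets $Z\cap X_i$ nor $\zeta$ depend on $n$. Choose $u_i\in X_i\setminus Z$ for each $i\in[r]$, and let
\[
K:=G[Z\cup\{u_1,\dots,u_r\}].
\]
This graph does not depend on $n$ either. Split the edges of $K$ not inside $Z$ into \emph{blocks} $E_I$, indexed by the sets $I\subseteq[r]$ of size one or two. The block $E_{ij}$ consists of the single edge $u_iu_j$, and $E_i$ consists of all edges between $u_i$ and $Z$. For a colouring $\chi$, write $\chi_I$ for its restriction to $E_I$. Below, sums over $i$ and $j$ range over $[r]$.

\begin{lemma}\label{product}
Suppose that $\zeta$ extends to at least $2^{-o(n)}F(n)$ valid colourings of $G$. Then there are non-empty sets $\Lambda_I$ of colourings of the blocks $E_I$ such that
\begin{itemize}
\item[(a)] any choice of one member from each $\Lambda_I$, together with $\zeta$, is a valid colouring of $K$;
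\item[(b)] $2\sum_{i<j}\alpha_i\alpha_j\log|\Lambda_{ij}|=Q$;
\item[(c)] $\sum_i\alpha_i\log|\Lambda_i|\ge|Z|Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi$ be a uniformly random valid colouring of $G$ extending $\zeta$. Then
\begin{equation}\label{entropy}
H(\chi)\ge f(n)-o(n).
\end{equation}
Call a permutation of $V(G)$ a \emph{symmetry} if it preserves each part and fixes each vertex of $Z$. Symmetries preserve the distribution of $\chi$.

Let $N:=\lfloor\sqrt n\rfloor$. For each $i\in[r]$, choose distinct vertices $u_i^1,\dots,u_i^N\in X_i\setminus V(K)$. For $0\le t\le N$, let $S_t:=\{u_i^{t'}:i\in[r],\,1\le t'\le t\}$, and let $Y_t$ be the restriction of $\chi$ to the edges of $G$ that meet $S_t$.

\begin{claim}\label{independent}
There is $t<N$ such that $\sum_IH(\chi_I\mid Y_t)-H(\chi|_K\mid Y_t)=o(1)$.
\end{claim}

\begin{proof}[Proof of Claim]
Put $h(t):=\sum_IH(\chi_I\mid Y_t)$. Order the blocks so that those with $|I|=2$ come first. If $J$ precedes $I$, then $J\not\subseteq I$, so every edge of $E_J$ contains some $u_\ell$ with $\ell\notin I$.

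Given $I$ and $t<N$, consider the symmetry that swaps $u_\ell$ with $u_\ell^{t+1}$ for every $\ell\in[r]\setminus I$. It fixes each edge of $E_I$. Every edge that meets $S_t$ or lies in an earlier block is sent to an edge that meets $S_{t+1}$. Therefore
\[
H\bigl(\chi_I\mid Y_t,\ (\chi_J)_{J\text{ precedes }I}\bigr)\ge H(\chi_I\mid Y_{t+1}).
\]
Summing over $I$ and using the chain rule gives $H(\chi|_K\mid Y_t)\ge h(t+1)$. Since $h(0)=O(1)$ and $h(N)\ge0$, some $t<N$ has $h(t)-h(t+1)\le h(0)/N=o(1)$.
\end{proof}

Fix this $t$.

\begin{claim}\label{large}
We have
\[
2\sum_{i<j}\alpha_i\alpha_jH(\chi_{ij}\mid Y_t)\ge Q-o(1)
\quad\text{and}\quad
\sum_i\alpha_iH(\chi_i\mid Y_t)\ge|Z|Q-o(1).
\]
\end{claim}

\begin{proof}[Proof of Claim]
Let $W:=Z\cup S_t\cup X_{r+1}\cup\dots\cup X_m$, so that $|W|=o(n)$. Swapping $u_i$ with any $v\in X_i\setminus W$ is a symmetry that fixes $S_t$. So, conditionally on $Y_t$, the colouring of the edges from $v$ to $Z$ has entropy $H(\chi_i\mid Y_t)$. Likewise, the colour of any edge between $X_i\setminus W$ and $X_j\setminus W$ has conditional entropy $H(\chi_{ij}\mid Y_t)$.

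We reveal $\chi$ in two ways. First, reveal the $o(n^2)$ edges meeting $W$, which determine $Y_t$, and then the other edges one at a time. This gives
\[
H(\chi)\le o(n^2)+\sum_{i<j}|X_i||X_j|\,H(\chi_{ij}\mid Y_t).
\]
Second, reveal the colouring of $G-Z$, which has at most $F(n-|Z|)$ values, and the $o(n)$ edges from $Z$ to $W$. Again $Y_t$ is determined. Then reveal the edges from $v$ to $Z$ for each $v\notin W$ in turn. This gives
\[
H(\chi)\le f(n-|Z|)+o(n)+\sum_i|X_i|\,H(\chi_i\mid Y_t).
\]
By Lemma~\ref{growth}, we have $f(n)\ge(Q-o(1))n^2/2$ and $f(n)-f(n-|Z|)\ge(|Z|Q-o(1))n$. Both bounds now follow from~\eqref{entropy}.
\end{proof}

It remains to let $n\to\infty$. For a probability distribution $p$ on the finite set of valid colourings of $K$ extending $\zeta$, let $\xi$ have distribution $p$ and put
\[
D(p):=\sum_IH(\xi_I)-H(\xi),\qquad
A(p):=2\sum_{i<j}\alpha_i\alpha_jH(\xi_{ij}),\qquad
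B(p):=\sum_i\alpha_iH(\xi_i).
\]
These functions are continuous. So the set of all points $(D(p),A(p),B(p))\in\mathbb R^3$ is compact, and hence so is its convex hull. Averaging over the conditional distributions of $\chi|_K$ given $Y_t$ yields a point of this hull whose coordinates are the three quantities estimated in the claims. Taking a limit point as $n\to\infty$, we obtain finitely many distributions $p$ and positive coefficients, summing to $1$, for which the weighted averages satisfy
\[
\overline D=0,\qquad\overline A\ge Q,\qquad\overline B\ge|Z|Q.
\]

Since $D\ge0$, each of these distributions has $D(p)=0$, so its blocks $\xi_I$ are independent. Their supports $\Lambda_I$ therefore satisfy (a). In particular, identifying a colouring of one edge with its colour, $\phi(ij):=\Lambda_{ij}$ is a pattern. Lemma~\ref{weights}(i) gives $A(p)\le q(\phi,\ba)\le Q$. As $\overline A\ge Q$, equality holds for each of the distributions, which is (b). At least one of them has $B(p)\ge|Z|Q$, and its supports satisfy (c) too.
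\end{proof}

\subsection{The proof of Theorem~\ref{main}}

\begin{proposition}\label{perfect}
Suppose that $\bk$ has the strong extension property. Given a convergent sequence, let $\cC$ be a set of at least $2^{-o(n)}F(n)$ valid colourings of $G$ for each $n$. Then $m=r$ and, for infinitely many $n$, some member of $\cC$ is $\phi$-perfect for some $\phi\in\pat(r,\ba)$.
\end{proposition}

\begin{proof}
For each $\chi\in\cC$, select a set $Z$ of at most $sm^2$ vertices which meets every part, such that each colour used by $\chi$ between two parts is already used between them inside $Z$. Let $\zeta$ be the restriction of $\chi$ to $G[Z]$. There are $n^{O(1)}$ possible pairs $(Z,\zeta)$, so one of them arises from at least $2^{-o(n)}F(n)$ members of $\cC$. Passing to a subsequence, we may assume that this pair does not depend on $n$, in the sense of Section~\ref{productsec}. It suffices to show that $m=r$ and that $\zeta$ is $\phi$-perfect for some $\phi\in\pat(r,\ba)$.

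Take the sets $\Lambda_I$ from Lemma~\ref{product} and put $\phi(ij):=\Lambda_{ij}$. By (a), (b) and Lemma~\ref{weights}(iii), we have $\phi\in\pat(r,\ba)$.

For $z\in Z$ and $i\in[r]$, let $L(z,i)$ be the set of colours given to $zu_i$ by members of $\Lambda_i$. Thus $L(z,i)$ is empty exactly when $z\in X_i$. The edges spanned by $z,u_1,\dots,u_r$ lie in distinct blocks. So, by (a), setting $\psi_z(\{i,r+1\}):=L(z,i)$ defines an extension $\psi_z$ of $\phi$. Since $|\Lambda_i|\le\prod_{z\in Z\setminus X_i}|L(z,i)|$, property (c) and Lemma~\ref{weights}(ii) give
\[
|Z|Q\le\sum_i\alpha_i\log|\Lambda_i|\le\sum_{z\in Z}\ext(\psi_z,\ba)\le|Z|Q.
\]
Hence equality holds throughout. This has two consequences.
\begin{itemize}
\item[(1)] The set $\Lambda_i$ contains \emph{every} colouring of $E_i$ in which each edge $zu_i$ has a colour from $L(z,i)$.
\item[(2)] For each $z\in Z$ we have $\ext(\psi_z,\ba)=Q$. By the strong extension property, there is $j\in[r]$ with $L(z,i)=\phi(ij)$ for all $i\in[r]$. In particular $L(z,j)=\emptyset$, so $z\in X_j$.
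\end{itemize}
As $Z$ meets every part, (2) shows that $m=r$.

Finally, suppose that an edge $xy$ with $x\in Z\cap X_i$ and $y\in Z\cap X_j$ has colour $c:=\zeta(xy)\notin\phi(ij)$. Adding $c$ to $\phi(ij)$ would raise $q$ above $Q$, so the result is not a pattern. Thus there is $U\subseteq[r]\setminus\{i,j\}$ of size $k_c-2$ such that every pair in $U\cup\{i,j\}$ other than $ij$ belongs to $\phi^{-1}(c)$. By (1) and (2), we can choose members of the sets $\Lambda_I$ that give colour $c$ to all edges $xu_\ell$, $yu_\ell$ and $u_\ell u_{\ell'}$ with $\ell,\ell'\in U$. Together with $xy$, these edges form a $K_{k_c}$ in colour $c$, contradicting (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Applying Proposition~\ref{perfect} to the set of all valid colourings shows that every convergent sequence has $m=r$ and $\pat(r,\ba)\ne\emptyset$. In particular, no sufficiently large complete multipartite extremal graph has a part of size one. By Lemma~\ref{singleton}, every sufficiently large extremal graph is complete multipartite.

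Suppose that the theorem fails for some $\eps>0$. Then there are extremal graphs with $n\to\infty$ that violate its conclusion with $\delta=\delta_n$, where $\delta_n\to0$. Pass to a convergent subsequence, with limit $\ba$. For large $n$, part (i) holds with this $\ba$, so part (ii) must fail. Hence more than $2^{-\delta_nn}F(n)$ valid colourings are not $\phi$-perfect for any $\phi\in\pat(r,\ba)$. Taking these colourings as $\cC$ contradicts Proposition~\ref{perfect}.
\end{proof}

\section{Forbidden triangles in six and seven colours}\label{trianglesec}

Throughout this section, $\bk=(3;s)$ with $s\in\{6,7\}$.

\subsection{The union of two triangle-free graphs}

For a graph $J$ on $[r]$ and a weighting $\ba$, let $d(J):=2\sum_{ij\in J}\alpha_i\alpha_j$. We recall the weighted form of Mantel's theorem. Let $J$ be triangle-free, and let $a_i$ be the weight of the neighbourhood of $i$. Adjacent vertices have disjoint neighbourhoods, so
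\[
d(J)^2\le\sum_i\alpha_ia_i^2=\sum_{ij\in J}\alpha_i\alpha_j(a_i+a_j)\le d(J)/2.
\]
Thus $d(J)\le\frac12$. If $d(J)=\frac12$ and all weights are positive, then every $a_i$ equals $\frac12$. In this case the neighbourhoods of the ends of an edge partition $[r]$, and $J$ is complete bipartite.

\begin{lemma}\label{union}
If $J$ and $J'$ are triangle-free graphs on $[r]$, then $4d(J\cup J')+d(J)+d(J')\le4$ for every weighting.
\end{lemma}

\begin{proof}
The left-hand side is affine when weight is moved between two vertices that are non-adjacent in $J\cup J'$. By merging, we may therefore assume that $J\cup J'$ is complete. Then $d(J\cup J')\le1-1/r$, and $r\le5$ because $R(3,3)=6$. If $r\le4$, the left-hand side is at most $3+\frac12+\frac12$.

Let $r=5$. In any red--blue colouring of $K_5$ without a monochromatic triangle, each vertex has two edges of each colour, so there are exactly five red edges. An edge of $J\cap J'$ could be given either colour, so no such edge exists. The left-hand side is then $5d(J\cup J')\le4$.
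\end{proof}

\subsection{Solving Problem $Q^*$}

Let $M$ be a Hadamard matrix of order $8$, that is, a $\pm1$ matrix with pairwise orthogonal rows and hence pairwise orthogonal columns. Suppose that its first column consists of ones; Sylvester's matrix is an example. Let $v_1,\dots,v_8\in\{\pm1\}^s$ be the rows of the submatrix formed by columns $2,\dots,s+1$, and let $\phi(ij)$ be the set of coordinates in which $v_i$ and $v_j$ differ. Each $\phi^{-1}(c)$ is complete bipartite, so $\phi$ is a pattern. We call it a \emph{Hadamard pattern}. Distinct rows of $M$ differ in four places, so $|\phi(ij)|\in\{3,4\}$ for $i\ne j$, and $|\phi(ij)|=4$ if $s=7$.

\begin{lemma}\label{solve}
The set $\opt^*(\bk)$ consists of the Hadamard patterns with the uniform weighting, and $\bk$ has the strong extension property.
\end{lemma}

\begin{proof}
Let $b:=\frac13\log3-\frac12=0.0283\ldots$ and $g(t):=\frac t2+bt(4-t)$. Then $g(0)=0$, $g(3)=\log3$ and $g(4)=2$. The values of $g$ at $1,2,5,6,7$ exceed $0.5,\,1.1,\,2.35,\,2.66,\,2.9$, respectively. Hence
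\begin{equation}\label{quadratic}
w(L)\le g(|L|)\text{ for all }L\subseteq[s],\text{ with equality exactly when }|L|\in\{0,3,4\}.
\end{equation}
Call a random variable $\tau$ \emph{tight} if $\E\tau=s/2$ and $\E\tau^2=s(s+1)/4$. Such a variable satisfies
\[
\E g(\tau)=Q':=\frac s4+\frac{bs(7-s)}4
\qquad\text{and}\qquad
\E\,\frac{\tau(7-\tau)}{12}=\frac78.
\]
In particular, a tight variable with values in $\{0,3,4\}$ equals $0$ with probability $\frac18$.

Take a Hadamard pattern $\phi$ and any $v\in\{\pm1\}^s$. For uniformly random $i\in[8]$, let $\tau_v$ be the number of coordinates in which $v$ and $v_i$ differ. As the columns of $M$ are orthogonal, $\langle v,v_i\rangle=s-2\tau_v$ has mean $0$ and second moment $s$. So $\tau_v$ is tight. Taking $v=v_j$ and using~\eqref{quadratic}, we get $q_j=Q'$ for all $j$ under the uniform weighting. Thus $Q\ge Q'$.

Now take any $(r,\phi,\ba)\in\opt^*(\bk)$. Let $\tau:=|\phi(ij)|$, where $i$ and $j$ are independent with distribution $\ba$, and put $J_c:=\phi^{-1}(c)$. Then $\E\tau=\sum_cd(J_c)=s/2-\Delta$ for some $\Delta\ge0$. For distinct $c,c'$, Lemma~\ref{union} says that $4d(J_c\cap J_{c'})\ge5d(J_c)+5d(J_{c'})-4$. Summing over all pairs of colours gives $2\E\tau(\tau-1)\ge5(s-1)\E\tau-2s(s-1)$, that is,
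\[
\E\tau^2\ge\frac{s(s+1)}4-\frac{5s-3}2\,\Delta\ge\frac{s(s+1)}4-16\Delta.
\]
Consequently,
\[
Q\le\E g(\tau)=\bigl(\tfrac12+4b\bigr)\E\tau-b\,\E\tau^2\le Q'-\bigl(\tfrac12-12b\bigr)\Delta.
\]
Since $12b<\frac12$, we conclude that $Q=Q'$, that $\Delta=0$, and that $\tau$ is tight with values in $\{0,3,4\}$. As $\tau=0$ exactly when $i=j$, we have $\sum_i\alpha_i^2=\frac18$.

Because $\Delta=0$, each $J_c$ is complete bipartite. So there are $v_1,\dots,v_r\in\{\pm1\}^s$ such that $v_i$ and $v_j$ differ exactly on $\phi(ij)$. If $s=7$, then $\E\tau(4-\tau)=0$, so any two of these vectors differ in four places. If $s=6$, the same becomes true after we append to each vector the product of its entries. Prefixing a $1$ gives $r$ pairwise orthogonal vectors in $\{\pm1\}^8$, so $r\le8$. Now $\sum_i\alpha_i^2=\frac18$ forces $r=8$ and $\ba$ to be uniform, and $\phi$ is a Hadamard pattern.

Finally, let $\psi$ be an extension of $\phi$ with $\ext(\psi,\ba)=Q$. The colour-$c$ neighbours of the vertex $9$ lie in one class of $J_c$. So there is $v\in\{\pm1\}^s$ such that each $\psi(\{i,9\})$ is contained in the set $L_i$ of coordinates where $v$ and $v_i$ differ. Then
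\[
Q=\ext(\psi,\ba)\le\tfrac18\sum_iw(L_i)\le\E g(\tau_v)=Q.
\]
Thus $\tau_v$ takes values in $\{0,3,4\}$, and $\psi(\{i,9\})=L_i$ for all $i$. Being tight, $\tau_v$ takes the value $0$. So $v=v_j$ for some $j$, and $9$ is a strong clone of $j$.
\end{proof}

\subsection{The proof of Theorem~\ref{triangle}}

Let $G=K(X_1,\dots,X_8)$, where $|X_i|=n/8+x_i\ge n/9$, and define
\[
P(G):=\sum_{\phi\text{ Hadamard}}\ \prod_{i<j}|\phi(ij)|^{|X_i||X_j|}.
\]
Each term counts the $\phi$-perfect colourings. Almost all of these use every colour of $\phi(ij)$ between $X_i$ and $X_j$ for all $i<j$, and so determine $\phi$. Hence $F(G)\ge(1-o(1))P(G)$. By Theorem~\ref{main} and Lemma~\ref{solve}, every large extremal graph has this form and satisfies $F(G)\le(1+o(1))P(G)$. It therefore suffices to show that $P(G)\le\frac47P(T_8(n))$ whenever $G\not\cong T_8(n)$.

Let $y:=\sum_ix_i^2$, so that $e(G)=7n^2/16-y/2$. The value of $y$ for $T_8(n)$ is $y_0=j(8-j)/8\le2$, where $j$ is the remainder of $n$ modulo $8$. Any other $G$ has fewer edges, so $y\ge y_0+2$. If $s=7$, then $P(G)$ is a constant times $4^{e(G)}$, and we are done.

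Let $s=6$. For a Hadamard pattern, the last column of $M$ splits $[8]$ into a $4$-set $A$ and its complement, and $|\phi(ij)|=3$ exactly for the pairs crossing this split. Writing $x(A):=\sum_{i\in A}x_i$, the corresponding term of $P(G)$ is $4^{e(G)}(3/4)^{n^2/4-x(A)^2}$. By symmetry, all splits occur equally often. So
\[
P(G)=C_n\,2^{-y}\,\E\,(4/3)^{x(A)^2},
\]
where $A$ is a uniformly random $4$-set and $C_n$ depends only on $n$. Since $\sum_ix_i=0$, we have $\E\,x(A)^2=2y/7$, and $x(A)^2\le2y$ by the Cauchy--Schwarz inequality. Convexity on $[0,2y]$ gives
\[
1\le\E\,(4/3)^{x(A)^2}\le\tfrac67+\tfrac17(16/9)^y.
\]
Using the lower bound for $T_8(n)$ and the upper bound for $G$, we obtain
\[
\frac{P(G)}{P(T_8(n))}\le\frac{2^{y_0}}7\Bigl(6\cdot2^{-y}+\bigl(\tfrac89\bigr)^y\Bigr)
\le\frac17\Bigl(\frac32+\bigl(\tfrac89\bigr)^2\bigl(\tfrac{16}9\bigr)^{2}\Bigr)<\frac47.
\]
This proves Theorem~\ref{triangle}.\qed

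\section{Concluding remarks}\label{remarks}

The strong extension property enters Section~\ref{exactsec} only through Lemma~\ref{weights}(iii) and Proposition~\ref{perfect}. In particular, Lemma~\ref{product} holds for every $\bk$. Running its proof with $Z=\emptyset$, and keeping the limit $\lambda$ from Lemma~\ref{growth} in the first bound of Claim~\ref{large}, gives $\lambda\le Q$. This recovers the formula $\log F(n)=(Q+o(1))\binom n2$ of~\cite{PSY} without the regularity lemma.

Because we pass to limits, the proof gives no explicit values of $\delta$ and $n_0$. It avoids the stability theorem of~\cite{PS1} and does not reprove it. Nor do we treat the results of~\cite{PS2} for $\bk=(k+1,k)$, where the strong extension property fails.

\begin{thebibliography}{99}

\bibitem{ABKS} N.~Alon, J.~Balogh, P.~Keevash and B.~Sudakov, The number of edge colorings with no monochromatic cliques, \emph{J. London Math. Soc.} 70 (2004), 273--288.

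\bibitem{BHS} F.~S.~Benevides, C.~Hoppen and R.~M.~Sampaio, Edge-colorings of graphs avoiding complete graphs with a prescribed coloring, \emph{Discrete Math.} 340 (2017), 2143--2160.

\bibitem{B+} F.~Botler, J.~Corsten, A.~Dankovics, N.~Frankl, H.~H\`an, A.~Jim\'enez and J.~Skokan, Maximum number of triangle-free edge colourings with five and six colours, \emph{Acta Math. Univ. Comenianae} 88 (2019), 495--499.

\bibitem{CGFS} F.~R.~K.~Chung, R.~L.~Graham, P.~Frankl and J.~B.~Shearer, Some intersection theorems for ordered sets and graphs, \emph{J. Combin. Theory Ser. A} 43 (1986), 23--37.

\bibitem{E} P.~Erd\H{o}s, Some new applications of probability methods to combinatorial analysis and graph theory, \emph{Proc. Fifth Southeastern Conference on Combinatorics, Graph Theory and Computing} (1974), 39--51.

\bibitem{GPPS} P.~Gupta, Y.~Pehova, E.~Powierski and K.~Staden, A framework for the generalised Erd\H{o}s--Rothschild problem and a resolution of the dichromatic triangle case, arXiv:2502.12291.

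\bibitem{KMPS} G.~Kozma, T.~Meyerovitch, R.~Peled and W.~Samotij, What does a typical metric space look like?, arXiv:2104.01689.

\bibitem{MS} T.~S.~Motzkin and E.~G.~Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{PS1} O.~Pikhurko and K.~Staden, Stability for the Erd\H{o}s--Rothschild problem, \emph{Forum Math. Sigma} 11 (2023), e23.

\bibitem{PS2} O.~Pikhurko and K.~Staden, Exact solutions to the Erd\H{o}s--Rothschild problem, \emph{Forum Math. Sigma} 12 (2024), e8; arXiv:2108.12789.

\bibitem{PSY} O.~Pikhurko, K.~Staden and Z.~B.~Yilma, The Erd\H{o}s--Rothschild problem on edge-colourings with forbidden monochromatic cliques, \emph{Math. Proc. Cambridge Philos. Soc.} 163 (2017), 341--356.

\bibitem{PY} O.~Pikhurko and Z.~B.~Yilma, The maximum number of $K_3$-free and $K_4$-free edge $4$-colorings, \emph{J. London Math. Soc.} 85 (2012), 593--615.

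\bibitem{Y} R.~Yuster, The number of edge colorings with no monochromatic triangle, \emph{J. Graph Theory} 21 (1996), 441--452.

\bibitem{Z} A.~A.~Zykov, On some properties of linear complexes, \emph{Mat. Sbornik} 24 (1949), 163--188.

\end{thebibliography}

\end{document}
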